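\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cmll}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{pf}{\noindent\textsc{Proof}. \nobreak}{\hbox{}\hfill$\square$\smallbreak}

\newcommand{\ELL}{\ensuremath{\mathbf{ELL}}}
\newcommand{\LLL}{\ensuremath{\mathbf{LLL}}}
\newcommand{\IMLLL}{\ensuremath{\mathbf{IMLLL}}}
\newcommand{\Lthree}{\ensuremath{\mathbf{mL^3}}}
\newcommand{\Lfour}{\ensuremath{\mathbf{mL^4}}}
\newcommand{\FE}{\ensuremath{\mathbf{FE}}}
\newcommand{\FP}{\ensuremath{\mathbf{FP}}}
\newcommand{\SE}{\mathbf{S}_{\mathbf{E}}}
\newcommand{\SP}{\mathbf{S}_{\mathbf{P}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\lin}{\multimap}
\newcommand{\home}{\mathrm{home}}
\newcommand{\lk}[1]{\textsf{#1}}
\newcommand{\tn}[1]{\langle #1\rangle}

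\title{Linear Logic by Levels\\and the Counting of Call Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Baillot and Mazza's systems \Lthree\ and \Lfour\ of linear logic by levels characterize elementary and deterministic polynomial time. We give a short proof of this theorem, in which both complexity bounds come from one observation: a round of cut-elimination inlines a non-recursive program, so the size of its result is at most the number of \emph{call stacks} of that program. In \Lthree\ a stack is determined by the set of its entries, and in \Lfour\ by a bounded number of them. The argument uses no types, and it halves the height of the tower in the original elementary bound. It also corrects the original polynomial bound, whose exponent we show to be too small.
\end{abstract}

\section*{Introduction}

\paragraph*{Light logics and levels.} Under the Curry-Howard correspondence, running a program means eliminating the cuts of a proof, and linear logic \cite{Gir87} confines the duplications in this process to its exponential modalities. By restricting these modalities, \cite{Gir98} obtained elementary and light linear logic (\ELL\ and \LLL), which represent the classes \FE\ and \FP\ of functions computable in elementary and in polynomial time; see also \cite{DJ03}. In both systems the \emph{depth} of a link, that is, the number of boxes around it, never changes during reduction.

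The idea of \cite{BM10} is to let an integer label, the \emph{level}, play the role of the depth, without requiring it to follow the boxes. The main theorem of that paper states that the resulting systems, \Lthree\ and \Lfour, still represent exactly \FE\ and \FP. Our purpose is to give a simpler proof of it.

\paragraph*{Earlier proofs.} Completeness is inherited from Girard's systems, so the difficulty lies in bounding cut-elimination. Girard's argument does not apply as it stands, because a box may now contain cuts of its own level.

Baillot and Mazza obtain termination from an ordinal weight and from orders on boxes and cuts, and then treat the two systems separately. For \Lfour\ they introduce a further order and four numerical measures, the last of which, the \emph{potential size}, is shown to decrease by a long case analysis. Their method was adapted to an affine system by \cite{RV10}. A different proof is due to \cite{Per12,Per17}. It builds on the context semantics of \cite{DL06}: a token machine defines a weight, a general theorem relates this weight to the length of reductions, and criteria on the paths of the token bound the weight. This takes more machinery, but it covers every reduction strategy and several other systems.

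\paragraph*{Counting call stacks.} We keep the strategy of Baillot and Mazza and change the analysis. Regard each box about to be duplicated at the current level as a procedure, and each place that will receive a copy as a call to it. Reducing the box inlines the procedure. A link of the result is therefore described by a sequence of calls followed by a link of the original net, which we call a stack.

No procedure is recursive, so a net of size $s$ has at most $2^s$ stacks. In \Lfour, every call either goes one procedure deeper or uses the only auxiliary port of its box. Calls of the second kind need not be recorded, and at most $s^{d+1}$ stacks remain, where $d$ is the depth. These two counts give the two bounds. They replace the weights and measures above, and the invariance property they need is an explicit injection (Lemma~\ref{lem:inline}).

Several ingredients are borrowed. Reduction by rounds is Girard's. Our ready boxes are the minimal boxes of \cite{BM10}, and are analogous to the \emph{special} boxes used for light logics, for instance in \cite{BCD07}. The number of stacks plays the role of the potential size. Naming the copies of a box by paths, and observing that a single auxiliary port leaves a path no choice, are ideas found in \cite{DL06} and \cite{Per12}. Finally, it is folklore that unfolding an acyclic graph produces one node for each path. Our contribution is to observe that, within one round, this last fact suffices.

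\paragraph*{The explicit bounds.} Let $2_0^s=s$ and $2_{k+1}^s=2^{2_k^s}$. For a net of size $s$ and level $l$ we obtain at most $(l+1)2_l^s$ steps in \Lthree, against $(l+1)2_{2l}^s$ in \cite[Theorem~16]{BM10}. For \Lfour, \cite[Theorem~23]{BM10} states the bound $(l+1)s^{(r+2)^l}$, where $r$ is the \emph{relative depth} of the initial net. That statement is false, because the relative depth may grow, and we give a counterexample. We prove the same formula with $r$ the largest relative depth met during the reduction. We also prove it with $r+2$ replaced by $d+1$, or by $l(r+1)+1$ for the initial $r$. The degree thus still depends only on the level and the relative depth, and the characterization theorem holds unchanged.

\paragraph*{Plan of the paper.} Sections~\ref{sect:nets} and~\ref{sect:levels} recall proof nets and the two systems. Sect.~\ref{sect:bounds} proves the bounds (Theorems~\ref{th:elem} and~\ref{th:poly}) and the characterization (Theorem~\ref{th:main}). Besides standard properties of proof nets, the only result we import is the completeness of multiplicative \LLL, on which the original proof also relies. Sect.~\ref{sect:reldepth} contains the counterexample and is not needed for the rest. Sect.~\ref{sect:concl} closes with two questions.

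\section{Multiplicative Exponential Linear Logic}
\label{sect:nets}

\subsection{Proof nets}
We use the syntax of \cite{BM10}. Formulas are built from atoms $X,X^\perp$ with the dual pairs $\otimes/\parr$, $\oc/\wn$, $\forall/\exists$ and the self-dual modality $\S$, and $A\lin B$ stands for $A^\perp\parr B$. Since formulas play no role in the bounds, we describe untyped nets.

\begin{defn}[Net]
A \emph{pre-net} is a finite set of \emph{links} joined by directed edges. Each edge is a conclusion of one link and a premise of at most one; if it is a premise of none, it is a \emph{conclusion} of the pre-net. An \lk{axiom} has no premise and two conclusions, and a \lk{cut} has two premises and no conclusion. All other links have one conclusion: \lk{tensor} and \lk{par} have two premises; \lk{for all}, \lk{exists}, \lk{paragraph}, \lk{of course}, \lk{flat} and \lk{pax} have one; \lk{why not} has any number of premises, called its \emph{arity}.

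A pre-net comes with \emph{boxes}, any two of which are disjoint or nested. A box has a \emph{content}, which is a pre-net, and a \emph{border}, whose premises are the conclusions of the content. The border consists of one \lk{of course} link, the \emph{principal port}, and any number of \lk{pax} links, the \emph{auxiliary ports}. Each link of these two kinds is on exactly one border.

A \emph{net} is a pre-net in which the conclusions of \lk{flat} and \lk{pax} links are exactly the premises of \lk{pax} and \lk{why not} links.
\end{defn}

A link or box is \emph{inside} a box $\cB$, and $\cB$ is \emph{around} it, if it belongs to the content of $\cB$. Its \emph{depth} is the number of boxes around it, and the depth of a net is the largest depth of its links. The \emph{size} of a net is the number of its links other than auxiliary ports.

From each \lk{flat} link $f$ starts a path, its \emph{branch}, which leaves zero or more boxes through auxiliary ports and ends in a \lk{why not} link $w$. We say that $f$ is \emph{above} $w$. If $w$ is cut with (the principal port of) a box $\cB$, then $w$ and $\cB$ are inside the same boxes. Hence:
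\begin{equation}
\label{eq:around}
\begin{array}{c}
\text{the boxes around $f$ are those around $\cB$,}\\
\text{together with those that the branch of $f$ leaves.}
\end{array}
\end{equation}

\begin{defn}[Proof net]
A \emph{switching} of a pre-net is an undirected graph obtained by collapsing each outermost box, with its border, to one node, and keeping only one premise of each remaining \lk{par} link and \lk{why not} link of positive arity. A pre-net is \emph{correct} if its switchings are acyclic and the contents of its boxes are correct. A \emph{proof net} is a correct net.
\end{defn}

A \emph{typed} proof net is one whose edges are labelled by formulas and which comes from a derivation in second order multiplicative exponential linear logic with mix, a \lk{paragraph} link leading from $A$ to $\S A$.

\subsection{Cut-elimination}
A cut is \emph{reducible} if one of the following steps applies to it. In a proof net, this depends only on the kinds of the two links that it joins.
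\begin{itemize}
\item A cut with an \lk{axiom} is erased together with the axiom, and the two remaining edges are merged.
\item A \lk{tensor}/\lk{par}, \lk{for all}/\lk{exists} or \lk{paragraph}/\lk{paragraph} cut is erased together with these two links, and their premises are cut pairwise.
\item An \emph{exponential} cut, between a box $\cB$ and a \lk{why not} link $w$, is erased together with $\cB$, $w$ and the branches ending in $w$. Each \lk{flat} link $f$ above $w$ is replaced, inside the boxes around $f$, by a copy of the content of $\cB$ and a new cut. This cut joins the premise of $f$ to the copy of the premise of the principal port. A branch that used to leave $\cB$ is continued from each copy, through new auxiliary ports where necessary, to the \lk{why not} link in which it ended.
\end{itemize}
An exponential cut is \emph{contractive} if $w$ has positive arity. Reducing any other cut strictly decreases the size. A net with no reducible cut is \emph{normal}.

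We use the standard facts that reduction preserves correctness and typing, that all cuts of a typed proof net are reducible, and that a typed proof net has at most one normal form \cite{Gir87,Dan90,TdF03}.

\section{Linear Logic by Levels}
\label{sect:levels}

\subsection{Indexings}
\begin{defn}[Indexing, \Lthree]
An \emph{indexing} of a net assigns an integer to each edge, in such a way that the premises of an \lk{of course}, \lk{why not} or \lk{paragraph} link have index one more than its conclusion, all edges of any other link have the same index, and all conclusions of the net have the same index. The system \Lthree\ consists of the proof nets that have an indexing.
\end{defn}

Indexes may be shifted, so we assume that each net comes with an indexing into $\{0,\ldots,l\}$, and we call $l$ its \emph{level}. Any such choice will do, in particular the canonical one of \cite{BM10}, and the bounds do not use the condition on conclusions. The level of a cut is the index of its premises, that of any other link is the index of its conclusions, and that of a box is the level of its principal port. Boxes thus have level at most $l-1$.

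Every step joins edges of equal index, so a reduct inherits the indexing. We always equip it with the inherited one.

\subsection{The light system}
\begin{defn}[\Lfour]
The system \Lfour\ consists of the \Lthree\ proof nets in which each branch leaves at most one box and each box has at most one auxiliary port.
\end{defn}

\begin{lem}
\label{lem:stable}
A reduct of an \Lfour\ proof net of depth $d$ is in \Lfour\ and has depth at most $d$.
\end{lem}
\begin{pf}
Only an exponential step needs checking. Let $\cB$ be its box and $f$ one of the replaced \lk{flat} links. The branch of $f$ leaves at most one box $\cC$. By~(\ref{eq:around}), a link copied to $f$ loses $\cB$ from the boxes around it and gains at most $\cC$, so the depth does not grow. At most one branch leaves $\cB$, and it leaves no other box, so its copy leaves at most $\cC$. There it takes the place of the branch of $f$, and $\cC$ still has at most one auxiliary port.
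\end{pf}

The \emph{relative depth} $\rho(\pi)$ is the largest difference in depth between two nested boxes of $\pi$ of the same level, or $0$ if there are no such boxes. At most $\rho(\pi)+1$ boxes of each level are around any link, so the depth of $\pi$ is at most $l(\rho(\pi)+1)$. We need this notion only for comparison with \cite{BM10}.

\section{Complexity Bounds}
\label{sect:bounds}
Until Sect.~\ref{sect:char}, proof nets are untyped and belong to \Lthree. Such a net is \emph{$i$-normal} if it has no reducible cut of level at most $i$. It is \emph{$i$-contractive} if it is $(i-1)$-normal and all its reducible cuts of level $i$ are contractive.

\subsection{Termination}
We fix a level $i$.

\begin{defn}[Active box, call]
A box $\cB$ is \emph{active} if a contractive cut of level $i$ joins it to a \lk{why not} link. The \lk{flat} links above that link are the \emph{calls} to $\cB$. An active box is \emph{ready} if there is no call inside it.
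\end{defn}

An active box has at least one call, which by~(\ref{eq:around}) is inside every box around it. Hence there is no active box inside a ready box.

\begin{lem}
\label{lem:ready}
A proof net that has an active box has a ready one.
\end{lem}
\begin{pf}
We prove this for correct pre-nets, by induction on the depth. Let $S$ be the non-empty set of outermost boxes that are active or have an active box inside. Suppose that each $\cC\in S$ is left by the branch of some call. This branch ends at depth $0$, so the box $\cC^+$ that is called is outermost and belongs to $S$. Iterating $\cC\mapsto\cC^+$ gives a cycle of distinct boxes, each joined to the next through a \lk{why not} link and a cut. The cycle uses only one premise of each of these \lk{why not} links, so it lies in a switching, which contradicts correctness.

Therefore, for some $\cC\in S$, every call inside $\cC$ is a call to a box inside $\cC$. If there is no active box inside $\cC$, then $\cC$ is active and ready. Otherwise, by induction, some box is ready in the content of $\cC$, and by the choice of $\cC$ it is ready in the whole pre-net.
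\end{pf}

\begin{defn}[Round]
\emph{Round $i$} starts from an $(i-1)$-normal proof net. Its \emph{first phase} reduces non-contractive cuts of level $i$ as long as possible. Its \emph{second phase} reduces cuts of ready boxes as long as possible. The \emph{round-by-round procedure} performs rounds $0,\ldots,l$ in this order.
\end{defn}

The choices within a phase are arbitrary. This is the procedure of \cite{BM10}.

\begin{lem}
\label{lem:round}
Round $i$ takes an $(i-1)$-normal proof net of size $s$ to an $i$-normal one in at most $s$ steps. All nets of its second phase are $i$-contractive. Each step of that phase removes one active box and its calls, leaves the other active boxes and calls in place, and creates no new ones.
\end{lem}
\begin{pf}
A step at level $i$ introduces cuts only at levels $i$ and $i+1$, apart from the cuts that it copies. It changes the kinds of the links joined by an existing cut only if it erases an axiom attached to that cut, which then has level $i$. The first phase copies nothing and decreases the size at each step. So it ends, after $t$ steps say, with an $i$-contractive net of size at most $s-t$.

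Now reduce a ready box $\cB$ in an $i$-contractive net. The cuts replacing the calls to $\cB$ have level $i+1$. No active box is inside $\cB$, so no reducible cut of level at most $i$ is copied. No call is inside $\cB$, so the other active boxes keep exactly their calls. This proves the claims on the second phase. By Lemma~\ref{lem:ready}, that phase goes on until no active box is left, which takes at most $s-t$ steps.
\end{pf}

\subsection{Call stacks}
From here to the end of Sect.~\ref{sect:poly}, auxiliary ports are not counted as links.

\begin{defn}[Home, stack]
Let $\pi$ be $i$-contractive. The \emph{home} of a link $a$, written $\home(a)$, is the smallest active box around $a$, or the symbol $\ast$ if there is none. A \emph{stack} of $\pi$ is a sequence of links $(a_1,\ldots,a_m)$, with $m\geq1$, such that $\home(a_1)=\ast$ and $a_j$ is a call to $\home(a_{j+1})$ for all $j<m$.
\end{defn}

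For example, let $\cB$ and $\cC$ be the only active boxes, and let them be disjoint. Suppose that $\cB$ has calls $f_1,f_2$ and $\cC$ has calls $g_1,g_2$, all with home $\ast$ except $f_2$, which is inside $\cC$. A link $a$ inside $\cB$ ends the three stacks $(f_1,a)$, $(g_1,f_2,a)$ and $(g_2,f_2,a)$, and the round produces three copies of $a$.

\begin{lem}
\label{lem:order}
In an $i$-contractive proof net, the entries of a stack have distinct homes, a stack is determined by the set of its entries, and every link is the last entry of some stack.
\end{lem}
\begin{pf}
Run the second phase. By Lemma~\ref{lem:round}, it reduces each active box exactly once. Write $\cB<\cC$ if $\cB$ is reduced before $\cC$, and let $\ast$ be greater than every box. A call $f$ to $\cB$ stays in place until $\cB$ is reduced, and until then no box around $f$ is ready. Hence $\cB<\home(f)$.

Homes therefore decrease strictly along a stack, which gives the first two claims. For the third, start from a link and repeatedly prefix a call to the home of the first entry. The homes increase, so they reach $\ast$.
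\end{pf}

\begin{lem}[Inlining]
\label{lem:inline}
If an $i$-contractive proof net has $N$ stacks, then every net in the second phase starting from it has size at most $N$.
\end{lem}
\begin{pf}
By Lemma~\ref{lem:order}, each of these nets has at least as many stacks as links. So it suffices to show that, when $\pi\to\pi'$ reduces a ready box $\cB$, the stacks of $\pi'$ inject into those of $\pi$.

A link of $\pi'$ is either a surviving link $b$ from outside $\cB$, or the cut $c_f$ replacing a call $f$ to $\cB$, or the copy $a_f$, placed at such a call $f$, of a link $a$ inside $\cB$. The link $b$ keeps its home. As no active box is inside $\cB$, the home of $a$ is $\cB$, and both $c_f$ and $a_f$ have the home that $f$ had. Neither $c_f$ nor $a_f$ is a call, by Lemma~\ref{lem:round}, so they can only be last in a stack. Hence
$$(\ldots,b)\mapsto(\ldots,b),\qquad(\ldots,c_f)\mapsto(\ldots,f),\qquad(\ldots,a_f)\mapsto(\ldots,f,a)$$
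sends the stacks of $\pi'$ to stacks of $\pi$. This map is injective, because the last entry of the image tells the three cases apart.
\end{pf}

\subsection{Elementary bound for \Lthree}
\begin{thm}[Elementary bound]
\label{th:elem}
On an \Lthree\ proof net of size $s$ and level $l$, the round-by-round procedure takes at most $(l+1)2_l^s$ steps, meets only nets of size at most $2_l^s$, and ends with a normal net.
\end{thm}
\begin{pf}
Let $s_i$ be the size at the start of round $i$. The first phase does not increase the size, so by Lemma~\ref{lem:order} the second starts with at most $2^{s_i}$ stacks. By Lemma~\ref{lem:inline}, all nets of round $i$ have size at most $2^{s_i}$. Round $l$ does not increase the size at all, since no box has level $l$. Hence all sizes are at most $2_l^s$. By Lemma~\ref{lem:round}, this also bounds the length of each of the $l+1$ rounds, and the last net is normal.
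\end{pf}

\subsection{Polynomial bound for \Lfour}
\label{sect:poly}
In the light system, only the count of the stacks changes.

\begin{lem}
\label{lem:light}
Let $\pi$ be an $i$-contractive \Lfour\ proof net of size $s$ in which no link is inside more than $k$ active boxes. Then $\pi$ has at most $s^{k+1}$ stacks.
\end{lem}
\begin{pf}
Say that a call is \emph{outgoing} if its branch leaves an active box, and \emph{local} otherwise. A branch leaves at most one box, so the branch of an outgoing call leaves exactly its home, through the only auxiliary port. Hence no two outgoing calls have the same home.

Let $h(a)$ be the number of active boxes around $a$, and let $f$ be a call to $\cB=\home(a)$. If $p$ active boxes are around $\cB$, then $h(a)=p+1$. By~(\ref{eq:around}), $h(f)=p$ if $f$ is local and $h(f)=p+1$ if $f$ is outgoing. So, along a stack, $h$ starts at $0$, grows by one after a local call, and is unchanged after an outgoing one. A stack $(a_1,\ldots,a_m)$ thus has exactly $h(a_m)\leq k$ local calls before its last entry.

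Mark these local calls and the last entry. There are at most $s\cdot s^k$ possible lists of marked entries, since the last entry fixes the length of the list. Moreover, the list determines the stack. Indeed, once $a_1,\ldots,a_{j-1}$ are known, so is the home $H$ of $a_j$. Let $b$ be the first marked entry not yet used. If $\home(b)=H$, then $a_j=b$, because the entries of a stack have distinct homes. Otherwise $a_j$ is unmarked, so it is the unique outgoing call with home $H$.
\end{pf}

\begin{thm}[Polynomial bound]
\label{th:poly}
Let $\pi$ be an \Lfour\ proof net of size $s$, level $l$ and depth $d$. On $\pi$, the round-by-round procedure takes at most $(l+1)s^{(d+1)^l}$ steps and meets only nets of size at most $s^{(d+1)^l}$. The same holds with $d+1$ replaced by $l(\rho(\pi)+1)+1$, or by $r+2$ if all the nets met have relative depth at most $r$.
\end{thm}
\begin{pf}
By Lemma~\ref{lem:stable}, we may apply Lemma~\ref{lem:light} in every round with $k=d$. The proof of Theorem~\ref{th:elem} then goes through with $s_i^{d+1}$ in place of $2^{s_i}$. For the first variant, recall that $d\leq l(\rho(\pi)+1)$. For the second, take $k=r+1$, which is possible because all active boxes have the same level.
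\end{pf}

\subsection{Characterization of \FE\ and \FP}
\label{sect:char}
We return to typed nets. In \Lthree\ and \Lfour\ respectively, binary strings have the types
\begin{align*}
\SE&=\forall X.\,\oc(X\lin X)\lin\oc(X\lin X)\lin\oc(X\lin X),\\
\SP&=\forall X.\,\oc(X\lin X)\lin\oc(X\lin X)\lin\S(X\lin X).
\end{align*}
The net of a string $x=x_1\cdots x_n$ is the cut-free proof net of the Church term $\overline x=\lambda s_0s_1z.\,s_{x_1}(\cdots(s_{x_n}z))$. It has size $O(n+1)$, depth at most $1$, and an indexing into $\{0,1\}$ with the conclusion at $0$.

\begin{defn}[Representation]
A function $F$ on binary strings is \emph{representable} in \Lthree\ if, for some $k$, there is a typed \Lthree\ proof net $\varphi$ with conclusions $\SE^\perp,\oc^k\SE$ which, when cut with the net of any string $x$, reduces to the net of $F(x)$ inside $k$ boxes. Representability in \Lfour\ is defined likewise, with conclusions $\SP^\perp,\S^k\SP$ and with $k$ \lk{paragraph} links instead of the boxes.
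\end{defn}

As in \cite{BM10}, completeness comes from light linear logic. Let \IMLLL\ be the type system for the $\lambda$-calculus given by intuitionistic linear logic over $\lin$ and $\forall$, with weakening and contraction on $\oc$-formulas and the two modal rules
$$\frac{\Gamma\vdash A}{\oc\Gamma\vdash\oc A}\ \ (|\Gamma|\leq1)\qquad\qquad\frac{\Gamma,\Delta\vdash A}{\oc\Gamma,\S\Delta\vdash\S A}.$$
Code bits by $\underline0=\lambda xyp.\,pxy$ and $\underline1=\lambda xyp.\,pyx$, and strings by $\lambda cz.\,c\,\underline{x_1}(\cdots(c\,\underline{x_n}\,z))$. These codes have the types
\begin{align*}
\mathbf B&=\forall X.\,X\lin X\lin\forall Y.(X\lin X\lin Y)\lin Y,\\
\mathbf W&=\forall X.\,\oc(\mathbf B\lin X\lin X)\lin\S(X\lin X).
\end{align*}

\begin{prop}[\cite{MT03}]
\label{prop:MT}
Every function in \FP\ is computed on these codes by a closed term of type $\mathbf W\lin\S^k\mathbf W$ in \IMLLL, for some $k$.
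\end{prop}

\begin{thm}[Characterization of \FE\ and \FP]
\label{th:main}
The functions representable in \Lthree\ are exactly those of \FE, and the functions representable in \Lfour\ are exactly those of \FP.
\end{thm}
\begin{pf}
\emph{Soundness.} Let $\varphi$ represent $F$. Cut it with the net of a string $x$ of length $n$, whose indexes we shift to match. The result has size $O(n+1)$, and its level and depth are bounded independently of $x$. Erase the formulas and run the round-by-round procedure. By Theorems~\ref{th:elem} and~\ref{th:poly}, the number of steps and all sizes are elementary in $n$ for \Lthree\ and polynomial in $n$ for \Lfour. A net of size $s$ has at most $s^2$ auxiliary ports, at most one for each \lk{flat} link and box, so a Turing machine finds and performs the next step in time polynomial in $s$. By uniqueness of normal forms, the last net is the untyped representation of $F(x)$, from which the string is read off.

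\emph{Completeness for \FP.} Proposition~\ref{prop:MT} also holds with $\SP$ in place of $\mathbf W$. To see this, compose with the conversions
$$\lambda wc.\,w\,(c\,\underline0)\,(c\,\underline1):\SP\lin\mathbf W,\qquad\lambda w.\,w\;\mathit{cons}\;\overline\varepsilon:\mathbf W\lin\S\SP,$$
where $\varepsilon$ is the empty string and $\mathit{cons}=\lambda bvs_0s_1.\,b\,s_0\,s_1\,(\lambda uu'z.\,u\,(v\,s_0\,s_1\,z))$ has type $\mathbf B\lin\SP\lin\SP$.

Now translate the typing derivation into a proof net in the usual way, with a box for the first modal rule and no box for the second. By the Curry-Howard correspondence, the net computes the same function as the term. Indexing each formula by the number of modal rules below it gives an indexing. Each branch leaves at most one box and each box has at most one auxiliary port, so the net is in \Lfour.

\emph{Completeness for \FE.} Read $\S$ as $\oc$ throughout. The modal rules become the first rule without its side condition, and the same translation lands in \Lthree. Thus every function in \FP\ has a term of some type $\SE\lin\oc^k\SE$. We conclude by padding. For $b\in\{0,1\}$, let
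$$e_b=\lambda vs_0s_1z.\,s_b\,(v\,(s_0\circ s_0)\,(s_1\circ s_1)\,z):\SE\lin\SE.$$
The term $\lambda w.\,w\,e_0\,e_1\,\overline\varepsilon:\SE\lin\oc\SE$ computes the map $E$ that repeats the $j$-th letter of a string $2^{j-1}$ times. If $F\in\FE$, then for some $m$ the length of $E^m(x)$ exceeds the time needed to compute $F(x)$, for all long enough $x$. Since $E^m$ can be inverted, and its image recognized, in polynomial time, $F=G\circ E^m$ for some $G\in\FP$. Composing the terms under the modal rule represents $F$.
\end{pf}

\section{Revisiting the Relative Depth}
\label{sect:reldepth}
According to \cite[Lemma~21]{BM10}, reduction in \Lfour\ does not increase the relative depth. This would allow $r=\rho(\pi)$ in Theorem~\ref{th:poly}, which is the statement of \cite[Theorem~23]{BM10}. We show that both claims fail. The reason is that a box may receive the content of a box of another level.

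Write $A^j\vdash B^i$ for a net with conclusions $A^\perp$ of index $j$ and $B$ of index $i$. The two indexes may differ while a net is under construction. The light promotion rule of \cite[Sect.~2.3]{BM10} turns $A^{j+1}\vdash B^{i+1}$ into $(\oc A)^j\vdash(\oc B)^i$ by a box of level $i$, for any $i$ and $j$.

Let $I=X\lin X$. Boxing the identity twice gives $\vdash(\oc\oc I)^0$, with a box of level $1$ inside a box of level $0$. An axiom and a dereliction give $(\oc I)^1\vdash I^2$, which a box of level $1$ turns into $(\oc\oc I)^0\vdash(\oc I)^1$. The cut of these two nets is in \Lfour\ and has relative depth $0$. After one step, the two boxes of level $1$ are nested, so the relative depth is $1$. This affects the length of reductions as well.

\begin{prop}
\label{prop:counter}
There are typed \Lfour\ proof nets $\pi_n$ of size $O(n)$, level $2$ and relative depth $0$ on which the round-by-round procedure takes at least $n^5$ steps.
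\end{prop}
\begin{pf}
Write $\tn A$ for the tensor of $n$ copies of $A$, and let $K=\oc A\lin\S\tn A$. We use three nets of size $O(n)$, whose axioms need not be atomic.
\begin{itemize}
\item $\sigma_A:(\oc A)^1\vdash\tn{\oc A}^1$ consists of $n$ boxes of level $1$, each obtained by promoting an axiom. Their auxiliary ports lead to a single \lk{why not} link, and their principal ports are joined by tensors.
\item $\kappa_A:{}\vdash K^1$ is the box-free net with $n$ axioms and $n$ \lk{flat} links above a single \lk{why not} link.
\item $\tau_A:\tn{\oc A}^1\vdash\tn{\tn A}^2$ is built from $n$ copies of the application $K^1,(\oc A)^1\vdash\tn A^2$, which consists of two axioms, a \lk{paragraph} and a \lk{tensor}. Join their outputs by tensors and their inputs $\oc A$ by pars. Derelict and contract the $n$ inputs $K$, and cut the result with a box of level $0$ around $\kappa_A$.
\end{itemize}
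Suppose that a box of level $1$ is cut with $\sigma_A$, and $\sigma_A$ with $\tau_A$. Round $0$ makes $n$ copies of $\kappa_A$. The first phase of round $1$ cuts each box of $\sigma_A$ with the \lk{why not} link of one of these copies. The second phase then makes $n^2$ copies of the content of the given box.

Let $\theta:{}\vdash I^2$ be a chain of $n+1$ axioms and $n$ cuts, closed by a \lk{par}. Put $\theta$ in a box of level $1$, cut this box with $\sigma_I$, and put the result in a box $\cB$ of level $0$. Promote $\tau_I$ by a box $\cD$ of level $1$. With $J=\tn{\tn I}$, this gives
$$\vdash(\oc\tn{\oc I})^0\qquad\text{and}\qquad(\oc\tn{\oc I})^0\vdash(\oc J)^1.$$
Let $\pi_n$ be obtained by cutting these two nets, $\sigma_J$ and $\tau_J$ in sequence. It has one conclusion, belongs to \Lfour, and has size $O(n)$ and level $2$. The only nested boxes are those of level $1$ inside $\cB$ and the one of level $0$ inside $\cD$, so $\rho(\pi_n)=0$.

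Round $0$ moves the content of $\cB$ into $\cD$, where $\sigma_I$ meets $\tau_I$. Round $1$ makes $n^2$ copies of $\theta$ inside $\cD$, and then $n^2$ copies of the content of $\cD$. The cuts of $\theta$ have level $2$, so round $2$ starts with at least $n^5$ cuts. It has no exponential step, so each of its steps lowers the number of cuts by at most one, and it ends with no cut.
\end{pf}

For these nets, the formula $(l+1)s^{(\rho(\pi_n)+2)^l}$ gives $3s^4=O(n^4)$, which is too small for large $n$.

\section{Concluding Remarks and Further Work}
\label{sect:concl}
Each hypothesis has a separate role in the proof. Levels keep newly created cuts out of the second phase of a round, correctness excludes recursive calls, and the conditions of \Lfour\ keep the depth bounded and leave at most one outgoing call in each box.

\paragraph*{The exact degree.} Theorem~\ref{th:poly} and Proposition~\ref{prop:counter} do not determine the best exponent in terms of the level and the initial relative depth. For level $2$ and relative depth $0$, they place it between $5$ and $9$.

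\paragraph*{Other strategies.} Like the bounds of Baillot and Mazza, ours concern the round-by-round procedure, which is all that the characterization requires. Under an arbitrary strategy calls may be duplicated, and Lemma~\ref{lem:inline} no longer applies. We do not know whether a similar count gives the bounds for all strategies proved in \cite{Per12}.

\end{document}
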